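\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\s}{\mathsf s}
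\newcommand{\p}{\mathsf p}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On Oblique and Global Steady Bifurcation of a Sphere\\ Falling in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a steady bifurcation theorem for a sphere falling freely in a Navier--Stokes liquid, with no restriction on the direction of its velocity. This answers a question of Galdi. The hypotheses of simplicity, transversality and smoothness of the basic branch are replaced by a single one: the number of eigenvalues larger than 1 changes parity in some azimuthal mode. The bifurcation is global, and compactness cannot be lost at a finite, positive Galilei number. At a simple crossing in a non-axisymmetric mode we find all nearby steady falls, with their inclination and spin. We also show that the relevant parity is that of the number of real growing modes of the time-dependent problem.
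\end{abstract}

\section*{Introduction}
A heavy sphere in a viscous liquid falls vertically as long as its Galilei number $\lambda$ is small. Computations and weakly nonlinear expansions indicate that, past a threshold, the wake loses its axial symmetry, the sphere spins about a horizontal axis, and the path becomes an oblique straight line \cite{JDB,FTM,FTC}.

The rigorous study of this transition was begun by Galdi \cite{G20}, in the homogeneous spaces that he had introduced for flow past an obstacle \cite{G07}. His main result \cite[Theorem 3.1]{G20} gives a local bifurcating curve under four assumptions: the bifurcating motion is still \emph{vertical}; the basic flow is a $C^2$ function of $\lambda$; the number 1 is a simple eigenvalue of a certain operator; and this eigenvalue crosses 1 with non-zero speed. The removal of the first assumption is posed there as an open problem. A global alternative is noted in \cite[Remark 3.3]{G20}, but it allows for loss of compactness, properness being also left open. Later work treats time-periodic bifurcation of the sphere \cite{G21}, and steady bifurcation of a spring-mounted body in a stream of given direction \cite{BGG}. We know of no rigorous result on the bifurcation of oblique falls of the sphere.

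There are two obstacles. First, tilting the velocity turns the whole wake. If $u$ is the basic flow, the linearization then contains its horizontal derivatives, and these are not bounded functionals in the Dirichlet norm, because $u\notin L^2$. Second, by rotational invariance, an eigenvalue with a non-axisymmetric eigenvector is never simple. In fact, we shall see that a simple eigenvalue can only produce axisymmetric falls.

The purpose of this paper is to remove all four assumptions. We align the frame with the velocity of the sphere, and let the direction of gravity be an unknown. All steady falls, whatever their direction, then become the zeros of one analytic Fredholm map, and they form a compact set when $\lambda$ ranges in a compact interval of $(0,\infty)$. We show that there is always a curve of vertical falls from $\lambda=0$ to $\lambda=\infty$ with isolated critical points (Theorem \ref{t:nec}). The main result is Theorem \ref{t:main}. It states that an odd crossing number in any azimuthal mode, along any continuous arc of axisymmetric falls, produces a bifurcating path which either reaches $\lambda=\infty$ or returns to the axisymmetric falls. At a simple crossing in the first mode, the new falls are oblique as soon as the critical eigenvector carries a lift, and they then remain oblique along a global path, except at isolated points (Theorem \ref{t:loc}). Finally, the parity in question is that of the number of real growing modes (Theorem \ref{t:dyn}). Thus, the appearance of an odd number of real growing modes with a given non-zero azimuthal wave number forces steady bifurcation, in spite of the essential spectrum.

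Several of the ideas we use are due to others. Gravity is treated as an unknown by Weinberger \cite{Wei} and Serre \cite{Ser} in the existence theory for bodies of general shape. The link between oblique fall and a torque-free sphere in a uniform stream is used, formally and numerically, in \cite{FTM,FTC}. The function space, and properness for a prescribed motion, come from \cite{G07}. The global arguments adapt those of Rabinowitz \cite{Rab} and Dancer \cite{Dan,BT}, and the use of fixed-point subspaces is standard \cite{GSS}. In bounded domains, the relation between index and instability goes back to Sattinger \cite{Sat}.

One question remains open. As in \cite{G20}, the occurrence of a crossing is a hypothesis. The computations quoted above suggest that one takes place in the first mode, but we do not prove this.

The paper is organized as follows. Section 1 turns the problem into an operator equation, and Section 2 collects the properties of that equation. The bifurcation theorems are proved in Section 3, and related to linear instability in Section 4.

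\section{The Problem and its Functional Formulation}
Let the sphere be homogeneous, of radius $R$, and let $\rho>1$ be the ratio of its density to that of the liquid, whose kinematic viscosity is $\nu$. We measure lengths by $R$ and velocities by $\nu/R$, and set $\lambda=\sqrt{(\rho-1)gR^3}/\nu$. Let $B_r$ be the ball of radius $r$ about the center of the sphere, $B=B_1$, $\Omega=\R^3\setminus\overline B$, and let $e_1$ be the direction of gravity. Steady motions obey
\begin{equation}\label{e:ns}
\begin{gathered}
\Delta v-\nabla p=(v-\xi)\cdot\nabla v,\quad \Div v=0\quad\text{in }\Omega,\\
v=\xi+\omega\times x\ \text{ on }\partial\Omega,\qquad v\to0\ \text{ as }|x|\to\infty,\\
\int_{\partial\Omega}\mathbb T(v,p)\,n=\lambda^2e_1,\qquad \int_{\partial\Omega}x\times\mathbb T(v,p)\,n=0 .
\end{gathered}
\end{equation}
Here $\mathbb T=-p\,\mathbb I+2\mathbb D(v)$, $\mathbb D(v)$ is the symmetric gradient, $n$ is the outer normal to $\Omega$, and both $\xi,\omega\in\R^3$ are unknown. Dividing all unknowns by $\lambda$ gives the system of \cite{G20}.

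We extend velocity fields to $B$ by their rigid motion. We write $(\cdot,\cdot)$ for the $L^2(\R^3)$ pairing, $\|\cdot\|_q$ for the $L^q$ norm, and $\|u\|:=\|\nabla u\|_2$. With the latter norm,
\begin{align*}
\cD&=\{u\in L^6(\R^3):\ \nabla u\in L^2,\ \Div u=0\},\\
\cV&=\{u\in\cD:\ u=\xi_u+\omega_u\times x\text{ in }B,\ \ \xi_u,\omega_u\in\R^3\},\\
\cH&=\{u\in\cV:\ \xi_u=\tau_ue_1,\ \ \tau_u\in\R\}
\end{align*}
are Hilbert spaces. In $\cV$ one has $\|u\|^2=2\|\mathbb D(u)\|_2^2$ and $\|u\|_6+|\xi_u|\le c\|u\|$. Fields of compact support are dense in each of these spaces, and also in their intersections with $L^2$ for the $W^{1,2}$ norm; see \cite{Gah,Gab}. We fix $V_j\in\cV$ of compact support with $\xi_{V_j}=e_j$.

A radial cut-off, corrected by Bogovskii's operator \cite[Section III.3]{Gab} and averaged over $O(3)$, gives a linear operator $\Pi$ on solenoidal fields of $W^{1,2}_{\rm loc}(\R^3)$ that commutes with orthogonal transformations and satisfies
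\[
\Div\Pi\vp=0,\quad \Pi\vp=0\text{ in }B_2,\quad \Pi\vp=\vp\text{ outside }B_3,\quad \|\Pi\vp\|_{W^{1,2}(B_3)}\le c\|\vp\|_{W^{1,2}(B_3)}.
\]

In $B$ we have $(v-\xi)\cdot\nabla v=\omega\times(\omega\times x)$, which is orthogonal in $L^2(B)$ to all rigid motions. Hence the weak form of \eqref{e:ns} is
\begin{equation}\label{e:weak}
(\nabla v,\nabla\vp)-(\xi_v\cdot\nabla v,\vp)-(v\otimes v,\nabla\vp)=\lambda^2e_1\cdot\xi_\vp
\end{equation}
for all $\vp\in\cV$ of compact support. A \emph{steady fall} is a solution $(\lambda,v)\in(0,\infty)\times\cV$ of \eqref{e:weak} with $\xi_v\ne0$. The last condition is automatic under the energy inequality $\|v\|^2\le\lambda^2\xi_v\cdot e_1$. A fall is \emph{oblique} if $\xi_v$ is not parallel to $e_1$. We use two known results. For the first see \cite[Theorem 4.7]{Gah} and \cite[Theorem 1.1]{G20}; for the second see \cite[Sections X.1, X.6, X.8]{Gab}.

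\begin{theorem}\label{t:known}
For each $\lambda>0$ there is a steady fall invariant under rotations about $e_1$. Every steady fall is smooth in $\overline\Omega$, belongs to $L^q$ for $2<q\le\infty$, and satisfies $|\nabla v(x)|=O(|x|^{-3/2})$ at infinity.
\end{theorem}

For $u\in\cD$ with Fourier transform $\hat u(k)$, put $[u]:=\||k|^{-1}k_1\hat u\|_2$. Then
\[
X:=\{u\in\cH:\ [u]<\infty\}
\]
is a Hilbert space with norm $(\|u\|^2+[u]^2)^{1/2}$. It is the space used in \cite{G20}. The next lemma is essentially contained in \cite{G07,G20}; we include a short proof.

\begin{lemma}\label{l:X}
For $u\in\cD$,
\begin{equation}\label{e:loc}
[u]\le c\|u\|+c\sup(\partial_1u,\vp),
\end{equation}
where the supremum is over $\vp\in\cD$ of compact support with $\vp=0$ in $B$ and $\|\vp\|\le1$. If $[u]<\infty$, then $\partial_1u\in\cD'$ with norm $[u]$, and
\begin{equation}\label{e:L4}
\|u\|_4\le c[u]^{1/4}\|u\|^{3/4},\qquad \langle\partial_1u,u\rangle=0,\qquad (u\otimes u,\nabla u)=0 .
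\end{equation}
\end{lemma}
\begin{proof}
Since $\partial_1u\in L^2$ is solenoidal, Plancherel's theorem and density show that $[u]$ is the supremum of $(\partial_1u,\vp)$ over all $\vp\in\cD$ of compact support with $\|\vp\|\le1$. Writing $\vp=\Pi\vp+(\vp-\Pi\vp)$ gives \eqref{e:loc}. The embeddings $\dot H^{1/4}(\R)\subset L^4$ and $\dot H^{1/2}(\R^2)\subset L^4$, with the inequalities of Minkowski and H\"older, give
\[
\|u\|_4^2\le c\int|k_1|^{1/2}\,|(k_2,k_3)|\,|\hat u|^2\le c[u]^{1/2}\|u\|^{3/2}.
\]
Both identities hold for the truncations of $u$ to the frequencies $1/j<|k|<j$. These converge to $u$ in $\|\cdot\|+[\cdot]$, hence also in $L^4$.
\end{proof}

For $u,w\in X$ and $b\in\R^3$ define the following elements of $\cV'$:
\begin{gather*}
\langle\sS w,\vp\rangle=(\nabla w,\nabla\vp),\qquad \langle\sg(b),\vp\rangle=b\cdot\xi_\vp,\\
\langle\sE(u),\vp\rangle=\langle\sS u-\tau_u\partial_1u,\vp\rangle-(u\otimes u,\nabla\vp),\\
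\langle\sK_uw,\vp\rangle=\tau_w\langle\partial_1u,\vp\rangle+(u\otimes w+w\otimes u,\nabla\vp).
\end{gather*}
We use the same symbols for their restrictions to $\cH$. The map $\sE$ is a continuous quadratic polynomial, and $D\sE(u)=\sS-\tau_u\partial_1-\sK_u$.

The direction of gravity will be $\gamma(\beta):=(e_1+\beta)/\sqrt{1+|\beta|^2}$, with $\beta\in e_1^\perp$. Set $Z=X\times e_1^\perp$ and $z=(u,\beta)$. On the open subset $\{\lambda>0,\ \tau_u>0\}$ of $\R\times Z$ consider the analytic map
\[
\sF(\lambda,z):=\sE(u)-\lambda^2\sg(\gamma(\beta))\in\cV',
\]
and let $\cS$ be the set of its zeros. Let $Q_\beta$ be the rotation in the plane of $e_1$ and $\beta$ that takes $\gamma(\beta)$ to $e_1$, with $Q_0$ the identity.

\begin{lemma}\label{l:frame}
The formula $v(x)=Q_\beta u(Q_\beta^\top x)$ defines a bijection of $\cS$ onto the set of all steady falls. Moreover,
\begin{equation}\label{e:energy}
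\xi_v=\tau_u\gamma(-\beta),\qquad \omega_v=Q_\beta\omega_u,\qquad \|u\|^2=\lambda^2\gamma_1(\beta)\tau_u .
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{e:weak} is invariant under simultaneous rotation of $v$ and $\vp$, and $Q_\beta e_1=\gamma(-\beta)$. So each point of $\cS$ gives a steady fall obeying the first two formulas. The third follows from \eqref{e:L4} on testing with $u$. Since $\xi_v$ determines $\beta$, the map is injective.

Conversely, rotate a steady fall $v$ into a field $u$ with $\xi_u=|\xi_v|e_1$. By Theorem \ref{t:known}, $u\in L^4$. The equation and \eqref{e:loc} then give $u\in X$, and by density the equation holds for all $\vp\in\cV$. Testing with $u$ yields $\lambda^2\xi_v\cdot e_1=\|v\|^2>0$. Thus $\xi_v=|\xi_v|\gamma(-\beta)$ for some $\beta$, and the rotation can be taken to be $Q_\beta^\top$.
\end{proof}

In particular, $|\beta|$ is the tangent of the angle between the path and the vertical.

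The group $\Gamma=\{Q\in O(3):Qe_1=e_1\}$ acts by $u\mapsto Qu(Q^\top\cdot)$, $\beta\mapsto Q\beta$, and $\sF$ is equivariant. Use cylindrical coordinates $(x_1,r,\theta)$, with $x_2=r\cos\theta$ and $x_3=r\sin\theta$. A field is in \emph{mode} $m\ge0$ if its axial and radial components have the form $f(x_1,r)\cos m\theta$ and its azimuthal component has the form $f(x_1,r)\sin m\theta$. It is a \emph{swirl} if it equals $h(x_1,r)\,e_1\times x$. We mark the corresponding subspaces by superscripts. Fourier expansion in $\theta$ gives the orthogonal decomposition
\begin{equation}\label{e:modes}
\cH=\cH^{\rm sw}\oplus\cH^0\oplus\bigoplus_{m\ge1}(\cH^m\oplus\widetilde\cH^m),
\end{equation}
where $\widetilde\cH^m$ is $\cH^m$ rotated by $\pi/(2m)$. Equivariant linear operators respect this decomposition. We have $\cV^m=\cH^m$ for $m\ne1$. Choosing $V_2\in\cV^1$, we also have $\cV^1=\cH^1\oplus\R V_2$.

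Let $\Gamma_0=\Gamma$. For $m\ge1$, let $\Gamma_m$ be generated by the reflection $x_3\mapsto-x_3$ and the rotation by $2\pi/m$. We write $Z_m$ and $\cS_m$ for the sets of points of $Z$ and $\cS$ fixed by $\Gamma_m$. The modes present in $Z_m$ are those in the set $J_m=\{0,m,2m,\dots\}$; in particular $J_0=\{0\}$.

\section{Preliminary Results}
Put $(w,\vp)_\rho=\int_\Omega w\cdot\vp+\rho\int_Bw\cdot\vp$. Given $\tau,\sigma>0$ and $f\in\cH'$, the Lax--Milgram lemma provides a unique $w=:\sR_\sigma f\in\cH\cap L^2$ with
\begin{equation}\label{e:res}
\sigma(w,\vp)_\rho+(\nabla w,\nabla\vp)-\tau(\partial_1w,\vp)=\langle f,\vp\rangle,\qquad\vp\in\cH\cap L^2 .
\end{equation}
Parts (a) and (c) below correspond to \cite[Lemmas 2.2, 2.3]{G20}.

\begin{lemma}\label{l:oseen}
Let $\mu,\tau>0$.

{\rm(a)} The operator $\mu\sS-\tau\partial_1:X\to\cH'$ is an isomorphism. The preimage $w$ of $f$ satisfies $\mu\|w\|\le\|f\|_{\cH'}$ and $\tau[w]\le c(1+\tau/\mu)\|f\|_{\cH'}$.

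{\rm(b)} We have $\|\sR_\sigma f\|\le\|f\|_{\cH'}$, and $\sR_\sigma f\to\sR_0f:=(\sS-\tau\partial_1)^{-1}f$ in $\cH$ as $\sigma\to0$.

{\rm(c)} For $u\in X$, $\sK_u:X\to\cV'$ is compact. If also $u\in L^3$, then $\sK_u:\cH\to\cV'$ is compact.
\end{lemma}
\begin{proof}
We may take $\mu=1$. The field $w_\sigma=\sR_\sigma f$ satisfies $\sigma(w_\sigma,w_\sigma)_\rho+\|w_\sigma\|^2=\langle f,w_\sigma\rangle$. Hence $\|w_\sigma\|\le\|f\|_{\cH'}$, and $\sigma w_\sigma\to0$ in $L^2$ as $\sigma\to0$. Any weak limit $w$ solves \eqref{e:res} with $\sigma=0$ for $\vp$ of compact support. By \eqref{e:loc}, $w\in X$, with the stated bound. By \eqref{e:L4}, every solution in $X$ satisfies $\|w\|^2=\langle f,w\rangle$. This gives uniqueness. It also gives $\limsup\|w_\sigma\|^2\le\|w\|^2$, so the convergence is strong.

If $a$ is a bounded field of compact support, $w\mapsto a\otimes w$ is compact from $\cH$ to $L^2$ by Rellich's theorem. Approximating $u$ by such fields in $L^4$, respectively in $L^3$, proves (c).
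\end{proof}

It follows that $\sL_\tau(w,b):=\sS w-\tau\partial_1w-\sg(b)$ is an isomorphism of $Z$ onto $\cV'$. Indeed, restriction to $\cH$ determines $w$, and the functionals vanishing on $\cH$ are exactly the $\sg(b)$ with $b\in e_1^\perp$. Therefore
\[
\sG(\lambda,z):=\sL_{\tau_u}^{-1}\sF(\lambda,z)\in Z
\]
is analytic and equivariant, its zero set is $\cS$, and $D_z\sG-\sI$ is compact at every point. (The derivative of the factor $\sL_{\tau_u}^{-1}$ contributes a term of rank at most one.)

\begin{lemma}\label{l:compact}
The function $\lambda:\cS\to(0,\infty)$ is proper.
\end{lemma}
\begin{proof}
Let $(\lambda,u,\beta)\in\cS$, $\tau=\tau_u$ and $\gamma=\gamma(\beta)$. From \eqref{e:energy}, and from the equation tested with the $V_j$, we get
\begin{equation}\label{e:apriori}
\tau\le c\|u\|,\qquad\|u\|\le c\lambda^2,\qquad\lambda^2\le c(\|u\|+\|u\|^2),\qquad\gamma_1\tau=\|u\|^2/\lambda^2 .
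\end{equation}
The equation, \eqref{e:loc} and \eqref{e:L4} also give
\begin{equation}\label{e:apriori2}
\tau[u]\le c\big((1+\tau)\|u\|+[u]^{1/2}\|u\|^{3/2}\big).
\end{equation}
Let $\lambda$ range in a compact interval of $(0,\infty)$. By \eqref{e:apriori}, the numbers $\|u\|,\tau,\gamma_1$ are bounded above and away from zero. Hence $\beta$ is bounded, and so is $[u]$ by \eqref{e:apriori2}.

Any sequence of such solutions thus has a subsequence along which $\lambda_j,\beta_j,\tau_j$ converge, with $\lim\tau_j>0$, and $u_j\to u$ weakly in $X$ and strongly in $L^4_{\rm loc}$. Testing with fields of compact support shows that the limit is in $\cS$. The energy equality \eqref{e:energy} holds for $u_j$ and for $u$, so $\|u_j\|\to\|u\|$. Hence $u_j\to u$ in $\cH$, and in $L^4$ by \eqref{e:L4}. By the equation, $(\sS-\tau_j\partial_1)u_j$ then converges in $\cH'$, and Lemma \ref{l:oseen}(a) gives convergence in $X$.
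\end{proof}

The bijection of Lemma \ref{l:frame} is therefore continuous and proper, hence a homeomorphism. In other words, nearness in $\cS$ is the same as nearness of $\lambda$ and of $v$ in the Dirichlet norm.

\begin{remark}
The last paragraph of the proof is unchanged if $\sF=0$ is replaced by $\sF=f_j$, with $f_j$ convergent in $\cV'$. So $\sF$ is proper on closed bounded sets on which $\lambda$ and $\tau_u$ stay away from zero; compare \cite[Remark 3.3]{G20}. The condition on $\tau_u$ is needed for the properness of $\sE$. If $0\ne\vp\in\cD$ has compact support and vanishes in $B$, then $u_j=j^{-3/2}\vp(\cdot/j)$ satisfies $\|u_j\|\to0$ and $\sE(u_j)\to0$, whereas $[u_j]=[\vp]>0$.
\end{remark}

We next show that swirls play no role.

\begin{lemma}\label{l:swirl}
If $u\in X^0\cap L^3$ and $\mu,\tau>0$, then $\mu\sS-\tau\partial_1-\sK_u$ is injective on $X^{\rm sw}$. Every point of $\cS$ invariant under rotations about $e_1$ belongs to $\cS_0$.
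\end{lemma}
\begin{proof}
For a swirl $\vp=h\,e_1\times x$, an integration by parts gives $\|\vp\|^2=\int r^2|\nabla h|^2dx$. Regard $r$ as the radius in $\R^4$. Then $\cH^{\rm sw}$ is identified with the space of functions $h(x_1,r)$ in $\dot H^1(\R^5)\subset L^{10/3}(\R^5)$ that are constant on the unit ball.

The operator is Fredholm of index 0 from $X^{\rm sw}$ to $(\cH^{\rm sw})'$. If it is not injective, some $\vp=h\,e_1\times x\ne0$ in $\cH^{\rm sw}$ annihilates its range. We may assume $M:=\operatorname{ess\,sup}h\in(0,\infty]$. For $0<t<M$ let $\Theta=(h-t)_+\in W^{1,2}(\R^5)$. Then $w=\Theta\,e_1\times x$ is a non-zero element of $\cH^{\rm sw}\cap L^2\subset X$, and
\[
(\nabla w,\nabla\vp)=\|w\|^2,\qquad\langle\partial_1w,\vp\rangle=-\int r^2\Theta\,\partial_1\Theta=0,\qquad\langle\sK_uw,\vp\rangle=\int r^2\Theta\,u\cdot\nabla\Theta .
\]
Since $\nabla\Theta=0$ a.e.\ outside $A_t=\{t<h<M\}\subset\R^3$, we obtain
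\[
\mu\|w\|^2\le\|u\|_{L^3(A_t)}\|w\|_6\|w\|\le c\|u\|_{L^3(A_t)}\|w\|^2 .
\]
The sets $A_t$ decrease to the empty set as $t\uparrow M$, which is a contradiction.

A rotationally invariant solution has $\beta=0$ and $u=u^0+u^{\rm sw}$, with $u^0\in X^0\cap L^3$. Testing the equation with swirls gives $(\sS-\tau_u\partial_1-\sK_{u^0})u^{\rm sw}=0$, so $u^{\rm sw}=0$.
\end{proof}

We call the points $\s=(\lambda,u,0)$ of $\cS_0$ \emph{basic falls}. They are exactly the axisymmetric falls; they are vertical and have no spin. With $\sS^{-1}:\cH'\to\cH$ the Riesz isomorphism, set
\[
\sM(\s):=\sS^{-1}(\tau_u\partial_1+\sK_u):X\subset\cH\to\cH .
\]
In our units, this is the operator denoted by $\lambda\sM(\lambda)$ in \cite{G20}. We say that $\s$ is \emph{critical in mode $m$} if 1 is an eigenvalue of $\sM(\s)$ in $\cH^m$, and \emph{critical} if this holds for some $m\ge0$. By \eqref{e:modes} and Lemma \ref{l:swirl}, the latter means that 1 is an eigenvalue in $\cH$. Counting with algebraic multiplicity, we put
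\[
n_m(\s):=\text{the number of real eigenvalues }\mu>1\text{ of }\sM(\s)\text{ in }\cH^m .
\]

If $\sT$ is compact and $\sI-\sT$ is invertible, the Leray--Schauder sign $\sgn(\sI-\sT)$ is $(-1)^N$, where $N$ counts the real eigenvalues of $\sT$ larger than 1. This sign is locally constant. We shall use the following facts \cite{GS,LM}.
\begin{itemize}
\item[(M)] Let $\sA(t)$ be an analytic family of Fredholm operators of index 0 on a real interval, invertible for some $t$. Near any $t_0$, the Lyapunov--Schmidt method reduces $\sA(t)$ to a square matrix. Its determinant vanishes at $t_0$ to a finite order, called the \emph{multiplicity}. This number is unchanged by composition with analytic families of isomorphisms, and for $\sA(t)=t\sI-\sM$ it is the algebraic multiplicity. If $\sA(t)-\sI$ is compact, $\sgn\sA(t)$ changes across $t_0$ exactly when the multiplicity is odd.
\end{itemize}

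\begin{lemma}\label{l:index}
For a basic fall $\s$, the sum $\sum_mn_m(\s)$ is finite. The map $(w,b)\mapsto w$ is an isomorphism of $\ker D_z\sG(\s)$ onto $\ker(\sI-\sM(\s))$. If $\s$ is not critical, the sign of $D_z\sG(\s)$ on $Z_m$ is
\[
i_m(\s)=\prod_{j\in J_m}(-1)^{n_j(\s)},
\]
and the sign of $\sI-\sR_0\sK_u$ on $\cH^m$ is $(-1)^{n_m(\s)}$, where $\sR_0$ is taken with $\tau=\tau_u$.
\end{lemma}
\begin{proof}
Since $u\in L^3$, the operator $\sT(\mu)=(\mu\sS-\tau\partial_1)^{-1}\sK_u$ is compact from $\cH$ to $X$, and it is analytic in $\mu>0$. Its non-zero eigenvalues and their generalized eigenspaces are the same in $\cH$ and in $X$. Its norm in $\cH$ is $O(1/\mu)$, so $\sI-\sT(\mu)$ is invertible, with sign $1$, for large $\mu$. On $X$,
\[
\mu\sI-\sM=\sS^{-1}(\mu\sS-\tau\partial_1)(\sI-\sT(\mu)).
\]
By (M), the eigenvalues of $\sM$ in $[1,\infty)$ have finite total multiplicity. If $\s$ is not critical, (M) applied on one mode, or on the sum of the modes in $J_m$, shows that the sign of $\sI-\sT(1)$ there is $(-1)^{n_m}$, respectively $i_m$. Finally,
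\begin{equation}\label{e:triang}
D_z\sG(\s)(w,b)=\big(w-\sT(1)w,\ \lambda^2b+\mathsf Bw\big)
\end{equation}
with $\mathsf B$ bounded. This triangular form gives the remaining statements.
\end{proof}

\begin{lemma}\label{l:small}
There is $\lambda_*>0$ such that for each $\lambda<\lambda_*$ there is exactly one steady fall. It is basic and not critical, and all its numbers $n_m$ vanish.
\end{lemma}
\begin{proof}
Consider any sequence in $\cS$ with $\lambda\to0$. By \eqref{e:apriori}, $\tau$ and $\|u\|$ are comparable to $\lambda^2$. By \eqref{e:apriori2}, $[u]\le c$, and so $\|u\|_4\le c\tau^{3/4}$.

Along a subsequence, $\gamma\to\gamma_*$ and $U:=u/\lambda^2\rightharpoonup U_*$ in $\cH$, where $\sS U_*=\sg(\gamma_*)$ in $\cV'$. By Stokes' law, $\xi_{U_*}=\gamma_*/(6\pi)$. Since $U_*\in\cH$ and $\gamma_*\cdot e_1\ge0$, it follows that $\gamma_*=e_1$. Moreover $\|U\|^2=\gamma\cdot\xi_U\to\|U_*\|^2$, so $U\to U_*$ strongly. For $\vp$ of compact support vanishing in $B$,
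\[
\tau\lambda^{-2}(\partial_1u,\vp)=(\nabla(U-U_*),\nabla\vp)-\lambda^{-2}(u\otimes u,\nabla\vp)=o(1)\|\vp\|.
\]
Thus $[u]\to0$ and $\beta\to0$ as $\lambda\to0$, uniformly on $\cS$.

Set $|w|_\tau=\|w\|+\tau[w]$, so that $\|w\|_4\le c\tau^{-1/4}|w|_\tau$. Then
\begin{equation}\label{e:Ksmall}
\|\sK_uw\|_{\cV'}\le c([u]+\tau^{1/2})|w|_\tau=o(1)|w|_\tau .
\end{equation}
If $\sM w=\mu w$ with $\mu\ge1$, Lemma \ref{l:oseen}(a) gives $|w|_\tau\le o(1)|w|_\tau$. So there are no such eigenvalues for small $\lambda$.

Now take two solutions $u,u'$ with the same $\lambda$, and with gravity directions $\gamma,\gamma'$. Put $w=u-u'$, $\bar u=(u+u')/2$ and $\tau=\tau_{\bar u}$. Since $\sE$ is quadratic,
\[
(\sS-\tau\partial_1-\sK_{\bar u})w=\lambda^2\sg(\gamma-\gamma'),
\]
and \eqref{e:Ksmall} holds for $\bar u$. Testing with the $V_j$ gives $\lambda^2|\gamma-\gamma'|\le c|w|_\tau$. On $\cH$ the right side involves only $\gamma_1-\gamma_1'$. This is $o(1)|\gamma-\gamma'|$, because both unit vectors tend to $e_1$. Lemma \ref{l:oseen}(a) again yields $|w|_\tau\le o(1)|w|_\tau$, whence $w=0$ and $\gamma=\gamma'$. A basic fall exists by Theorem \ref{t:known} and Lemma \ref{l:swirl}.
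\end{proof}

Although $z\mapsto\sG(\lambda,z)-z$ need not be compact, its derivative is. Hence the degree for oriented Fredholm maps \cite{ET,BF} applies to $\sG(\lambda,\cdot)$ on $Z_m$, with the orientation given by the Leray--Schauder sign. We need it in the following form.
\begin{itemize}
\item[(D)] Let $C$ be relatively open in $\cS_m$. Each compact slice $C_\lambda$ has an integer degree $\deg C_\lambda$. The degree is additive over disjoint open pieces, vanishes on the empty set, and equals the sign of $D_z\sG$ on $Z_m$ for a single non-degenerate zero. It is constant on every interval over which $\lambda|_C$ is proper.
\end{itemize}

The last lemma of this section is Dancer's argument \cite{Dan,BT}.

\begin{lemma}\label{l:graph}
The set $\cS_m$ is locally path connected. Let $\cR\subset\cS_m$ be a one-dimensional analytic manifold which, near every point of $\cS_m$, has the form $\{\s\in\cS_m:h(\s)\ne0\}$ with $h$ analytic. Then $\overline\cR$ is a locally finite graph. Its edges are the components of $\cR$, and its vertices, the points of $\overline\cR\setminus\cR$, are isolated and have even valence.
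\end{lemma}
\begin{proof}
By Lyapunov--Schmidt reduction, $\cS_m$ is locally a real analytic subset of a finite-dimensional analytic manifold. Such sets are triangulable \cite{Loj}, which proves the first claim. Locally, $\cR$ is a semianalytic set of dimension one. Its germ at a point of $\overline\cR\setminus\cR$ is therefore a finite union of half-branches. Each of them is one of the two halves $\pm t>0$ of a unique irreducible real analytic curve germ, with an injective analytic parametrization by $t$; see \cite{Loj} and \cite[Chapter 7]{BT}. By analytic continuation in $t$, the equations of $\cS_m$ hold on the other half too, and $h\ne0$ there for small $t\ne0$. So the half-branches of $\cR$ come in pairs.
\end{proof}

Consequently, a walk along this graph that never repeats an edge can be continued at every vertex, except possibly its starting point. If it does not end there, it eventually leaves every compact set. By Lemma \ref{l:compact}, $\lambda\to0$ or $\lambda\to\infty$ along it.

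\section{Necessary Conditions and Sufficient Conditions for Bifurcation}
We first construct a branch from which bifurcation can be studied, and give the necessary conditions.

\begin{theorem}\label{t:nec}
{\rm(a)} There is an injective continuous curve of basic falls, running from $\lambda=0$ to $\lambda=\infty$, on which the critical points are isolated.

{\rm(b)} If the basic fall $\s$ is not critical, the steady falls near $\s$, of whatever direction, form one analytic curve of basic falls, parametrized by $\lambda$.

{\rm(c)} If $\s$ is not critical in any mode $m\ge1$, all steady falls near $\s$ are basic.
\end{theorem}
\begin{proof}
We carry out Lyapunov--Schmidt reductions at basic falls with $\Gamma$-invariant complements, which exist by averaging. A solution near $\s$ is then determined by $\lambda$ and by its equivariant projection on $\ker D_z\sG(\s)$. In case (c), $\Gamma$ acts trivially on this kernel by Lemmas \ref{l:swirl} and \ref{l:index}, so the solution is $\Gamma$-invariant. Part (b) follows from (c) and the implicit function theorem.

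For (a), let $\cR$ be the set of non-critical basic falls. Lemma \ref{l:graph} applies, with $h$ the determinant of a finite-dimensional reduction of $D_z\sG$ on $Z$. Walk along $\overline\cR$ without repeating edges, starting from $\lambda=0$ on the curve of Lemma \ref{l:small}. By uniqueness the walk cannot return to $\lambda=0$, so $\lambda\to\infty$. Each vertex is visited finitely many times, and erasing the loops makes the curve injective.
\end{proof}

Now let $\cA\subset\cS_0$ be any \emph{arc}, that is, an injective continuous image of $[0,1]$. Suppose that it runs from $\s_-$ to $\s_+$, and that these two points are not critical. Nothing is assumed about the other points. By Theorem \ref{t:nec}(b), $\lambda$ is strictly monotone along $\cA$ near each end. Let $\delta=0$ if it is increasing at both ends or decreasing at both, and $\delta=1$ otherwise. In particular, $\delta=0$ if $\cA$ is parametrized by $\lambda$. The \emph{crossing numbers} of $\cA$ are
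\[
\chi_0=n_0(\s_+)-n_0(\s_-)+\delta,\qquad\chi_j=n_j(\s_+)-n_j(\s_-)\quad(j\ge1).
\]
Only finitely many of them are non-zero. Our main result reads as follows.

\begin{theorem}\label{t:main}
Suppose that at least one crossing number is odd. Then $\sum_{j\in J_m}\chi_j$ is odd for some $m\ge0$. For every such $m$ there is a continuous path $\p:[0,1)\to\cS_m$ such that $\p(0)$ is a critical point of $\cA$, $\p(t)\notin\cA$ for $t>0$, and one of the following holds as $t\to1$:
\begin{itemize}
\item[\rm(i)] $\lambda\to\infty$;
\item[\rm(ii)] $\p(t)$ tends to $\s_-$ or $\s_+$, along the curve of basic falls that prolongs $\cA$;
\item[\rm(iii)] $\lambda\to0$, along the basic falls of Lemma \ref{l:small}.
\end{itemize}
Suppose, in addition, that basic falls outside $\cA$ do not accumulate at any interior point of $\cA$, as is the case if $\cA$ is nowhere critical in mode $0$. Then a path of non-axisymmetric steady falls issues from $\cA$. Either $\lambda\to\infty$ along it, or it ends at a basic fall outside $\cA$ that is critical in some mode $j\ge1$.
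\end{theorem}
\begin{proof}
For the first claim take $m=0$ if $\chi_0$ is odd, and otherwise the largest $m$ with $\chi_m$ odd. Now fix any $m$ for which the sum is odd. Let $\eta_\pm$ be $1$ or $-1$ according as $\lambda$ increases or decreases along $\cA$ at $\s_\pm$. By Lemma \ref{l:index},
\begin{equation}\label{e:odd}
\eta_-i_m(\s_-)\ne\eta_+i_m(\s_+).
\end{equation}
Near $\s_\pm$, the set $\cS_m$ is a graph over $\lambda$. The point $\s_\pm$ divides it into an inner half, contained in $\cA$, and an outer half, which we take short and disjoint from $\cA$. Let $C$ be the component of $\cS_m\setminus\{\s_-,\s_+\}$ that contains the interior of $\cA$. By Lemma \ref{l:graph}, $C$ is open in $\cS_m$ and path connected. Its closure is $C\cup\{\s_-,\s_+\}$.

\emph{Step 1.} We claim that $C$ contains an outer half, or $\inf_C\lambda=0$, or $\sup_C\lambda=\infty$. Suppose not. Then $C$ is disjoint from both outer halves, and $\overline C$ is compact by Lemma \ref{l:compact}. By (D), $d(\lambda)=\deg C_\lambda$ is defined and locally constant away from the values $\lambda(\s_\pm)$, and it vanishes for small and for large $\lambda$.

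Add to $C$ the points $\s_\pm$ and the two outer halves. The resulting set is open in $\cS_m$, and $\lambda$ is proper on it over small intervals around $\lambda(\s_\pm)$. So its degree does not jump at these values. Each outer half contributes $i_m(\s_\pm)$, on one side of $\lambda(\s_\pm)$ only. Hence, as $\lambda$ increases, $d$ jumps by $\eta_-i_m(\s_-)$ at $\lambda(\s_-)$ and by $-\eta_+i_m(\s_+)$ at $\lambda(\s_+)$; the jumps add if the two values coincide. Their sum must be zero, contrary to \eqref{e:odd}.

\emph{Step 2.} In the first two cases of Step 1, path connectedness gives a path in $C$ that starts in $\cA$ and satisfies (ii) or (iii). In the third case, let $k>\max_\cA\lambda$ be an integer. Each component of $C\cap\{\lambda>k\}$ is open. It has a limit point with $\lambda=k$, because $C$ is connected. Hence every component that reaches beyond the level $k+1$ meets the compact slice $C_{k+1}$, and there are only finitely many such components. We can therefore choose components $C^k$ of $C\cap\{\lambda>k\}$, with $C^{k+1}\subset C^k$, on which $\lambda$ is unbounded. Pick a point in each $C^k$, join it to the next one inside $C^k$, and join the first one to $\cA$ inside $C$. The resulting path satisfies (i).

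In all cases the path eventually stays outside $\cA$. We let $\p$ be its part starting at the last visit to $\cA$. The point $\p(0)$ is interior to $\cA$. It is critical, since otherwise $\cA$ would contain a neighborhood of it in $\cS$, by Theorem \ref{t:nec}(b).

\emph{Step 3.} If $\cA$ is nowhere critical in mode 0, the implicit function theorem in $Z_0$ shows that $\cS_0$ is a curve near each point of $\cA$, and the additional hypothesis follows. Under that hypothesis, $\p(t)$ is not basic for small $t>0$, so it is not axisymmetric, by Lemma \ref{l:swirl}. If it never becomes basic again, (i) holds. Otherwise, stop at the first $t>0$ with $\p(t)\in\cS_0$ and apply Theorem \ref{t:nec}(c).
\end{proof}

\begin{corollary}\label{c:odd}
Let $\s$ be a non-critical basic fall with $n_j(\s)$ odd for some $j\ge0$. Then there is another steady fall with the same Galilei number. If $j\ge1$ and $\s$ lies on the curve of Theorem \ref{t:nec}(a), then a path as in Theorem \ref{t:main} bifurcates from the part of that curve preceding $\s$.
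\end{corollary}
\begin{proof}
By (D) and Lemmas \ref{l:compact}, \ref{l:index} and \ref{l:small}, every slice of $\cS_m$ has degree 1. Take $m=0$ if $n_0(\s)$ is odd, and otherwise the largest $m$ with $n_m(\s)$ odd. Then $i_m(\s)=-1$, so $\s$ is not alone in its slice. For the second statement take $\s_+=\s$, and $\s_-$ with $\lambda<\lambda_*$.
\end{proof}

\begin{remark}
Suppose, as in \cite[Theorem 3.1]{G20}, that 1 is a simple eigenvalue in the whole of $\cH$. By \eqref{e:modes} and Lemma \ref{l:swirl}, the eigenvector is in mode 0. By Theorem \ref{t:nec}(c), all nearby falls are then axisymmetric. So the restriction on the direction of fall is superfluous in that theorem, but the theorem cannot describe a loss of symmetry. Its transversality condition makes $\chi_0$ odd on a short arc, which is the case $m=0$ of Theorem \ref{t:main}.
\end{remark}

The appropriate notion of simplicity for symmetry breaking is simplicity within one mode. It leads to a complete local description.

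\begin{theorem}\label{t:loc}
Let $\s_0=(\lambda_0,u_0,0)$ be a basic fall that is critical in exactly one mode $m$, with $m\ge1$. Suppose that $1$ is an algebraically simple eigenvalue of $\sM(\s_0)$ in $\cH^m$, with eigenvector $w$. Then the basic falls near $\s_0$ form an analytic curve $\s(\lambda)$, along which the eigenvalue continues to an analytic function $\mu(\lambda)$. If $\mu'(\lambda_0)\ne0$, the following hold.

{\rm(a)} There is an analytic curve $\ve\mapsto(\lambda(\ve),u(\ve),\beta(\ve))\in\cS_m$ through $\s_0$, with $\lambda(\ve)$ even and $u(\ve)=u_0+\ve w+O(\ve^2)$. Every steady fall near $\s_0$ is basic, or is obtained from a point of this curve by a rotation about the vertical.

{\rm(b)} If $m\ge2$, these falls are vertical and have no spin.

{\rm(c)} If $m=1$, let $\ell=\langle D\sE(u_0)w,V_2\rangle$; that is, $\ell=e_2\cdot\int_{\partial\Omega}\mathbb T(w,p)n$, where $p$ is the pressure associated with $w$. The velocities of the sphere in \eqref{e:ns} satisfy
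\[
\xi_3=0,\qquad\frac{\xi_2}{\xi_1}=-\frac{\ell}{\lambda_0^2}\,\ve+O(\ve^3),\qquad\omega=\big(\ve\,\omega_w\cdot e_3+O(\ve^3)\big)e_3 .
\]

{\rm(d)} If $m=1$ and $\ell\ne0$, every non-basic fall near $\s_0$ is oblique. The half $\ve>0$ of the curve extends to a path in $\cS_1$ of falls that are oblique except at isolated points. Either $\lambda\to\infty$ along this path, or it returns to $\s_0$ through the half $\ve<0$.
\end{theorem}
\begin{proof}
The curve $\s(\lambda)=(\lambda,z(\lambda))$ is given by the implicit function theorem in $Z_0$, and $\mu(\lambda)$ by analytic perturbation of a simple eigenvalue. The kernel of $D_z\sG(\s_0)$ is spanned by a vector $(w,b)$ and its rotation by $\pi/(2m)$. We identify it with $\mathbb C$, with $(w,b)$ corresponding to $1$. The rotation by $\theta$ then acts as $e^{im\theta}$, and the reflection as conjugation. Since $D_z\sG(\s_0)$ has index 0 in each mode, the cokernel is the same representation.

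Equivariant reduction about $z(\lambda)$ writes the nearby solutions as
\[
z=z(\lambda)+\alpha+\psi(\lambda,\alpha),\qquad f(\lambda,\alpha)=0,\qquad\alpha\in\mathbb C .
\]
Here $\psi$ and the $\mathbb C$-valued function $f$ are real analytic and equivariant, $\psi(\lambda,0)=0$, and $D_\alpha\psi(\lambda_0,0)=0$. After a rotation, $\alpha=\ve$ is real, and then $z\in Z_m$. By equivariance, $f(\lambda,\ve)$ is real and odd in $\ve$, so $f=\ve h(\lambda,\ve^2)$ with $h$ analytic.

The function $h(\lambda,0)$ is the reduced determinant of $D_z\sG(\s(\lambda))$ in mode $m$. By \eqref{e:triang}, this family equals $\sI-\sM(\s(\lambda))$, up to analytic isomorphisms and an invertible block. By (M), $h(\lambda,0)$ vanishes at $\lambda_0$ to the same order as $1-\mu(\lambda)$, namely one. Solving $h=0$ for $\lambda$ proves (a).

For $m\ge2$, invariance under the rotation by $2\pi/m$ gives $\beta=0$ and $\omega_u\parallel e_1$. Invariance under the reflection gives $\omega_u\parallel e_3$. This proves (b).

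For $m=1$, the reflection gives $\beta\parallel e_2$ and $\omega_u\parallel e_3$. The rotation by $\pi$ shows that both are odd in $\ve$. The kernel equation $D\sE(u_0)w=\lambda_0^2\sg(b)$, tested with $V_2$, gives $\beta'(0)=b=\ell\lambda_0^{-2}e_2$. Since $Q_\beta$ is a rotation about $e_3$, (c) follows from \eqref{e:energy}.

The first statement of (d) follows from (a) and (c). Let $\cR$ be the set of points of $\cS_1$ at which $\beta\ne0$ and $D_{(\lambda,z)}\sG:\R\times Z_1\to Z_1$ is onto. Locally, $\cR$ is defined by the non-vanishing of $|\beta|^2$ times the sum of the squared maximal minors of the derivative of a reduced map. So Lemma \ref{l:graph} applies. Both halves of the local curve lie in $\cR$, because $\partial_\lambda f=\ve\,\partial_\lambda h\ne0$ there. Thus $\s_0$ is a vertex of valence two. A walk that starts along $\ve>0$ and never repeats an edge either returns through $\ve<0$ or leaves every compact set. Lemma \ref{l:small} excludes $\lambda\to0$.
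\end{proof}

\section{Steady Bifurcation and Linear Instability}
The numbers $n_m$ are defined by an auxiliary eigenvalue problem. We now express their parity through the dynamics. The time-dependent problem is obtained by adding $(\partial_tv,\vp)_\rho$ to the left side of \eqref{e:weak}; see \cite{Gah,G21}. Fix a basic fall $\s=(\lambda,u,0)$, let $\tau=\tau_u$, and let $W=\cV\cap L^2$. A perturbation $e^{\sigma t}w$, with $w\in W$, solves the linearized problem if
\begin{equation}\label{e:dyn}
\begin{split}
a_\sigma(w,\vp):={}&\sigma(w,\vp)_\rho+(\nabla w,\nabla\vp)-\tau(\partial_1w,\vp)\\
&-(u\otimes w+w\otimes u,\nabla\vp)-(\xi_w\cdot\nabla u,\vp)=0\quad\text{for all }\vp\in W.
\end{split}
\end{equation}
Here gravity is fixed, and $\xi_w$ may have any direction. Let $\sA_\sigma:W^m\to(W^m)'$ be the operator of this form. Let $\kappa_m(\s)$ be the number of real $\sigma>0$ for which $\sA_\sigma$ is not invertible, counted with multiplicity as in (M). This is the number of real growing modes with azimuthal wave number $m$, rotated copies not being counted.

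\begin{theorem}\label{t:dyn}
If $\s$ is not critical, then, for every $m\ge0$ and every density ratio, $\kappa_m(\s)$ is finite and $\kappa_m(\s)\equiv n_m(\s)\pmod 2$.
\end{theorem}

The difficulty is in mode 1, where the last term of \eqref{e:dyn} is not bounded in the Dirichlet norm. We deal with it by approximating an infinitesimal tilt of the whole flow by fields of finite energy.

\begin{lemma}\label{l:tilt}
There are $\zeta_\sigma\in W^1$, with $\xi_{\zeta_\sigma}=\tau e_2$, such that
\[
|a_\sigma(\zeta_\sigma,\vp)-\lambda^2e_2\cdot\xi_\vp|\le o(1)\|\vp\|\quad\text{as }\sigma\to0^+,\ \text{uniformly in }\vp\in W .
\]
\end{lemma}
\begin{proof}
Let $\zeta=e_3\times u-(e_3\times x)\cdot\nabla u$. This field is solenoidal, is in mode 1, and equals $\tau e_2$ in $B$. It lies in $W^{1,2}_{\rm loc}(\R^3)$, because the derivative is tangential on $\partial\Omega$. By Theorem \ref{t:known}, $|x|^6|\nabla u|^6\le c|\nabla u|^2$, so $\zeta\in L^6$. Rotate $u$ and gravity together about $e_3$ in \eqref{e:weak}, and differentiate with respect to the angle. This gives
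\begin{equation}\label{e:tilt}
a_0(\zeta,\vp)=\lambda^2e_2\cdot\xi_\vp\quad\text{for all }\vp\in\cV\text{ of compact support}.
\end{equation}
Put $L=-\Delta-\tau\partial_1$ and
\[
y_\sigma(x)=\sigma\int_0^\infty e^{-\sigma t}(e^{t\Delta}\zeta)(x+\tau te_1)\,dt,\qquad\zeta_\sigma=\zeta-\Pi y_\sigma .
\]
Then $y_\sigma$ is solenoidal and $(\sigma+L)y_\sigma=\sigma\zeta$. We have $\|e^{t\Delta}\zeta\|_6\to0$ as $t\to\infty$, and $\|\nabla e^{t\Delta}\zeta\|_6\le ct^{-1/2}$. Hence $y_\sigma\to0$ in $W^{1,6}(\R^3)$ as $\sigma\to0$.

Let us check that $\zeta_\sigma\in W$. Split a solenoidal test field as $\vp=\Pi\vp+(\vp-\Pi\vp)$, and apply \eqref{e:tilt} to $\Pi\vp$. Since $\partial_2u$ and $u\otimes\zeta$ are in $L^2$, we get $|\langle L\zeta,\vp\rangle|\le c\|\vp\|_{W^{1,2}}$. By the Lax--Milgram lemma, there is a solenoidal $\zeta'\in W^{1,2}(\R^3)$ with $\langle(\sigma+L)\zeta',\vp\rangle=\langle L\zeta,\vp\rangle$ for all such $\vp$. The solenoidal field $q=\zeta-y_\sigma-\zeta'\in L^6$ then satisfies $(\sigma+L)\curl q=0$. By the Fourier transform, $\curl q=0$. So $q$ is harmonic, and $q=0$. Thus $\zeta_\sigma=\zeta'+(y_\sigma-\Pi y_\sigma)\in W^{1,2}(\R^3)$. Clearly $\zeta_\sigma$ is in mode 1 and equals $\tau e_2$ in $B$.

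Finally, $\Pi y_\sigma$ vanishes in $B$, and $(\sigma+L)\Pi y_\sigma=\sigma\zeta-(\sigma+L)(y_\sigma-\Pi y_\sigma)$. For $\vp\in\cV$ of compact support, \eqref{e:tilt} therefore gives
\begin{align*}
a_\sigma(\zeta_\sigma,\vp)-\lambda^2e_2\cdot\xi_\vp={}&\sigma(\rho-1)\int_B\zeta\cdot\vp+\langle(\sigma+L)(y_\sigma-\Pi y_\sigma),\vp\rangle\\
&+(u\otimes\Pi y_\sigma+\Pi y_\sigma\otimes u,\nabla\vp).
\end{align*}
The field $y_\sigma-\Pi y_\sigma$ is supported in $\overline{B_3}$, and $u\in L^3$. For $\sigma\le1$ the right side is thus at most $c(\sigma+\|y_\sigma\|_{W^{1,6}})\|\vp\|$ in absolute value. The estimate extends to $W$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
Let $\sP_\sigma:W^m\to(W^m)'$ be defined by the first three terms of \eqref{e:dyn}. It is an isomorphism for $\sigma>0$, and $\sA_\sigma-\sP_\sigma$ is compact. For $\vp=w$, the last two terms of \eqref{e:dyn} are bounded by $c\|w\|_2(\|w\|+\|w\|_2)$. For large $\sigma$, every operator on the segment from $\sP_\sigma$ to $\sA_\sigma$ is therefore coercive, and $\sgn(\sP_\sigma^{-1}\sA_\sigma)=1$. By (M), it suffices to prove that, for all small $\sigma>0$, $\sA_\sigma$ is invertible and
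\begin{equation}\label{e:goal}
\sgn(\sP_\sigma^{-1}\sA_\sigma)=(-1)^{n_m(\s)} .
\end{equation}

Let a hat denote the restriction of a form to $\widehat W=\cH^m\cap L^2$ in both arguments. Then $\widehat\sP_\sigma^{-1}\widehat\sA_\sigma=\sI-\sR_\sigma\sK_u$. Since $\sR_\sigma\sK_u$ maps $\cH^m$ into $\widehat W$, invertibility and sign may be determined in $\cH^m$. By Lemma \ref{l:oseen}(b) and (c), $\sR_\sigma\sK_u\to\sR_0\sK_u$ in the operator norm of $\cH^m$. By Lemma \ref{l:index}, for small $\sigma$ the operator $\widehat\sA_\sigma$ is thus invertible, with
\begin{equation}\label{e:hat}
\sgn(\widehat\sP_\sigma^{-1}\widehat\sA_\sigma)=(-1)^{n_m(\s)},\qquad\|\widehat\sA_\sigma^{-1}f\|\le c\|f\|_{(\cH^m)'} .
\end{equation}
If $m\ne1$, then $W^m=\widehat W$ and \eqref{e:goal} follows.

If $m=1$, then $W^1=\widehat W\oplus\R V_2$. For $\sA=\sA_\sigma$ or $\sA=\sP_\sigma$, let $w_\sA\in W^1$ be the unique field with $\xi_{w_\sA}=e_2$ such that $\sA w_\sA$ vanishes on $\widehat W$. The Schur complement of $\widehat\sA$ is $\Sigma(\sA)=\langle\sA w_\sA,V_2\rangle$. Block elimination reduces $\sA$ to $\operatorname{diag}(\widehat\sA,\Sigma(\sA))$ by two unipotent triangular factors. These differ from the identity by operators of rank at most one, and can be deformed linearly to it. Hence, if $\Sigma(\sA_\sigma)\ne0$, then $\sA_\sigma$ is invertible and
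\[
\sgn(\sP_\sigma^{-1}\sA_\sigma)=\sgn(\widehat\sP_\sigma^{-1}\widehat\sA_\sigma)\,\sgn\frac{\Sigma(\sA_\sigma)}{\Sigma(\sP_\sigma)} .
\]
By coercivity, $\Sigma(\sP_\sigma)=\langle\sP_\sigma w_{\sP_\sigma},w_{\sP_\sigma}\rangle>0$. Next, $d_\sigma:=\zeta_\sigma-\tau w_{\sA_\sigma}$ belongs to $\widehat W$. By Lemma \ref{l:tilt}, $\widehat\sA_\sigma d_\sigma\to0$ in $(\cH^1)'$, so $\|d_\sigma\|\to0$ by \eqref{e:hat}. Since $V_2$ has compact support, $|a_\sigma(d_\sigma,V_2)|\le c\|d_\sigma\|$ for $\sigma\le1$. Therefore
\[
\tau\,\Sigma(\sA_\sigma)=a_\sigma(\zeta_\sigma,V_2)-a_\sigma(d_\sigma,V_2)\to\lambda^2>0 ,
\]
and \eqref{e:goal} follows.
\end{proof}

\begin{corollary}
Theorem \ref{t:main} and Corollary \ref{c:odd} remain true with $\kappa_j$ in place of $n_j$. In particular, suppose that a non-critical fall on the curve of Theorem \ref{t:nec}(a) has an odd number of real growing modes with some azimuthal wave number $j\ge1$. Then global steady bifurcation takes place at an earlier point of the curve, and the steady fall at that Galilei number is not unique.
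\end{corollary}

\end{document}
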